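# Solving and Estimating Dynamic Discrete Games without a Curse of Dimensionality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a Markov perfect equilibrium of a general-sum, infinite-horizon dynamic game with logit shocks can be computed at any given state, to accuracy $\varepsilon$, at a cost polynomial in $1/\varepsilon$ and independent of the number of states. The requirement is a quantitative form of regularity: a path along which the inverse Jacobian is bounded must join the equilibrium to the game with zero payoffs. The equilibrium need not be unique or best-response stable, and the primitives need not be continuous in the state. As a result, the efficient maximum likelihood estimator can be computed globally in time polynomial in the sample size, even with serially correlated unobserved states. Regularity at the true parameter alone is not enough. We construct games with a unique, well-conditioned equilibrium in which consistent estimation has a cost that grows as a power of the number of states. We also determine the order of the optimal exponent for stable equilibria, and we give a bound for an entry game that is independent of the number of firms.

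**Keywords:** dynamic discrete games, curse of dimensionality, regular equilibrium, maximum likelihood, simulation.

**JEL Classification:** C15, C57, C63, C73.

## 1 Introduction

The maximum likelihood estimator (MLE) of a dynamic discrete game solves

$$\max_{\theta,v}\ Q_N(\theta,v)\qquad\text{s.t.}\qquad v=\Phi(\theta,v).$$

Here $Q_N$ is the sample log-likelihood, $\theta$ holds a few payoff parameters, and the constraint says that the choice-specific values $v$ form a Markov perfect equilibrium. The difficulty lies in $v$, which has an entry for every player, action and state. The number of states grows exponentially with the number of state variables, and it is infinite if one of them is continuous.

Much work has gone into making this constraint cheaper to impose. Rust (1987) solves it at every trial parameter. Aguirregabiria and Mira (2007) alternate between updating $\theta$ and updating choice probabilities, but their iteration can fail at unstable equilibria (Pesendorfer and Schmidt-Dengler, 2010; Kasahara and Shimotsu, 2012). Dearing and Blevins (2025) repair this with Newton-like steps. Their $k$-EPL estimator is efficient and locally convergent at every equilibrium that is regular in the sense of Doraszelski and Escobar (2010). Fukasawa (2026) and Chen, Kasahara and Shimotsu (2026) lower the cost of such steps. All of these methods still update a vector indexed by the state space.

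Other methods avoid listing the states, at a price. Forward simulation (Bajari, Benkard and Levin, 2007) and temporal-difference estimation (Adusumilli and Eckardt, 2019) need consistent first-stage estimates of functions of the whole state. Pakes and McGuire (2001) gain when the recurrent class is small. Weintraub, Benkard and Van Roy (2008) change the solution concept.

Complexity guarantees are known mainly where the Bellman operator is a contraction. Rust (1997) gave one for single agents, under assumptions that Bray (2022) showed to be very restrictive. Sparse sampling has a cost independent of the number of states (Kearns, Mansour and Ng, 2002). Grill et al. (2019) made that cost polynomial in $1/\varepsilon$ for entropy-regularized single-agent and turn-based zero-sum problems. For general-sum games, Kearns, Mansour and Singh (2000) handle a finite horizon at a cost exponential in its length, and they report that value iteration need not converge when the horizon is infinite. Finding a stationary equilibrium is PPAD-hard even when the states can be listed (Daskalakis, Golowich and Zhang, 2023).

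This leaves a basic question. Can a general-sum dynamic game be solved, and efficiently estimated, at a cost that does not grow with its state space? We show that it can whenever regularity holds, with a bound $K$, along a path that starts from the game with zero payoffs. Such paths are what homotopy methods follow in small games (McKelvey and Palfrey, 1995; Besanko et al., 2010). Our method, *simulated continuation*, reaches the end of the path without computing the equilibria along it. Its cost is polynomial in $1/\varepsilon$, and the state space enters the bound only through $K$ (Theorem 1). The MLE can then be computed in time polynomial in $N$ (Theorem 3). To our knowledge, these are the first such guarantees for stationary equilibria of general-sum games outside the contraction regime.

Two lower bounds explain the form of this result (Theorem 4). First, the path cannot be replaced by uniqueness and good conditioning at the true parameter. Second, no single exponent serves all games. For equilibria that are stable at rate $\rho$, the optimal exponent has order $1/(1-\rho)$, and Theorem 2 attains this order.

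The method draws on ideas from other fields. Branching processes represent solutions of nonlinear equations when the nonlinearity is small (Henry-Labordère et al., 2019). Sabelfeld (1991) continues Monte Carlo series for linear equations by conformal maps, and Acebrón and Rodríguez-Rozas (2011) resum random-tree series by Padé approximation. The observation that exponential cost per order and geometric convergence together give a polynomial algorithm appears in diagrammatic Monte Carlo (Rossi et al., 2017; Van Houcke, Werner and Rossi, 2020). Continuation through a thin complex neighborhood of a segment is the interpolation method of Barvinok (2016). What we add is that regularity of a dynamic game supplies such a neighborhood, with a width that does not otherwise depend on the state space.

Section 2 sets out the model. Section 3 presents the method and its properties. Section 4 gives the lower bounds, Section 5 treats entry and exit with many firms, and Section 6 concludes. The Appendix contains the proofs.

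## 2 Dynamic Discrete Games on General State Spaces

There are $J$ players with a finite action set $\mathcal A$, where $|\mathcal A|\ge2$, and a discount factor $\beta\in[0,1)$. The public state $x$ lies in an arbitrary measurable space $\mathcal X$. In each period the players simultaneously choose $a=(a^1,\dots,a^J)$, and the next state is drawn from $f(\cdot\mid x,a)$.

**Assumption 1** (Logit Shocks). *Each action carries an additive private shock. The shocks are type 1 extreme value with unit scale, and they are independent of each other, of the past and of the transition noise.*

**Assumption 2** (Linear Payoffs). *Net of the shock, player $j$ receives $h^j(x,a)'\theta$, where $\theta\in\mathbb R^d$ and each regressor $h_i^j$ is measurable and bounded by one in absolute value.*

**Assumption 3** (Simulator). *A call at $(x,a)$ returns the regressors $h(x,a)$ and an independent draw from $f(\cdot\mid x,a)$.*

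We measure cost in simulator calls and exact arithmetic operations.

**Example 1** (Entry and Exit). Each firm chooses to be active ($a^j=1$) or inactive ($a^j=-1$). The state is $x=(s,b)$, where $b\in\{-1,1\}^J$ is last period's action profile and $s$ is any exogenous Markov process. An inactive firm earns zero, and an active firm earns

$$\theta_{\rm RS}\,\pi_j(s)-\frac{\theta_{\rm RN}}{J}\sum_{l\ne j}1\{a^l=1\}-\theta_{\rm EC}\,1\{b_j=-1\}.$$

The functions $\pi_j$ satisfy $|\pi_j|\le1$ and may differ across firms. This is a version of the game in Aguirregabiria and Mira (2007) with a linear competitive effect. It has $2^J$ states for each value of $s$.

For $y\in\mathbb R^{\mathcal A}$, put

$$\Lambda_a(y)=\frac{e^{y_a}}{\sum_be^{y_b}},\qquad S(y)=\ln\Big(\frac1{|\mathcal A|}\sum_be^{y_b}\Big).$$

We choose the location of the shocks so that $S$ is the expected maximum, which does not affect behavior. Define

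$$F_0^j(v)(x,a^j)=\sum_{a^{-j}}\prod_{l\ne j}\Lambda_{a^l}(v^l(x))\int S(v^j(x'))\,f(dx'\mid x,a).$$

For $1\le i\le d$, define $F_i^j(v)$ in the same way, with $h^j_i(x,a)$ in place of the integral. Write $\lambda=(\beta,\theta)$. A bounded real function $v$ gives the values of a Markov perfect equilibrium exactly when

$$v=\Phi(\lambda,v)\equiv\lambda\cdot F(v)=\beta F_0(v)+\sum_{i=1}^d\theta_iF_i(v).\tag{1}$$

This is the representation of Dearing and Blevins (2025, Lemma 1). It holds on any state space, because once the rivals' strategies are fixed, (1) is player $j$'s Bellman equation. Since $|S(y)|\le\|y\|_\infty$, every equilibrium satisfies $\|v\|_\infty\le\|\theta\|_1/(1-\beta)$.

We also use (1) with complex $\lambda$ and $v$. The formulas make sense whenever $\|\operatorname{Im}v\|_\infty<\pi/2$.

**Lemma 1** (Analyticity). *In the supremum norm, each $F_i$ is holomorphic on $\{\|\operatorname{Im}v\|_\infty<J^{-1/2}\}$ and satisfies $\|F_i(v)\|_\infty\le2\|v\|_\infty+4$ there.*

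## 3 The Simulated Continuation Estimator

Assumptions 1–3 are maintained throughout. Let $\mathcal B$ be a complex Banach space of bounded measurable functions $v$ with $\|v\|_\infty\le\|v\|$. The supremum norm is all we need until Section 5.

**Definition 1** (Regular Path). Let $K\ge2$. A continuous map $t\mapsto(\lambda_t,v_t)$ from $[0,1]$ to $\mathbb C^{1+d}\times\mathcal B$ is a *$K$-regular path* if $\lambda_0=0$ and, for all $s$ and $t$:

- (a) $v_t=\Phi(\lambda_t,v_t)$ and $\|\lambda_t-\lambda_s\|_1\le K|t-s|$;
- (b) $I-\nabla_v\Phi(\lambda_t,v_t)$ has an inverse of norm at most $K$;
- (c) on the open ball of radius $1/K$ around $v_t$, we have $\|\operatorname{Im}v\|_\infty<\pi/2$, and each $F_i$ is a holomorphic map into $\mathcal B$ bounded by $K$.

**Assumption 4** (Regular Continuation). *The equilibrium $v^*$ and its parameter are the endpoint of a $K$-regular path. The number $K$ and the parameter curve $\lambda_t$ are known.*

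The functions $v_t$ need not be known. For paths of real equilibria in the supremum norm, Lemma 1 supplies (c), so the substantive condition is (b). It says that a subsidy of size at most $\tau$, which may vary with the player, state and action, moves equilibrium values by at most $K\tau$ to first order.

The algorithm changes variables so that the equilibrium becomes the value of a convergent power series. It then simulates that series with random trees.

**Algorithm 1** (Simulated Continuation). The inputs are a label $(j,x,a^j)$, an order $n$ and a number of replications $R$.

- **Step 1.** Set $\delta=1/(512K^7)$, $M=\lceil K^2/\delta^2\rceil$, $\gamma=1/(12M)$ and $\zeta_*=1-\gamma^{1/\gamma}$. Define
$$p(z)=\sum_{m=0}^M\lambda_{m/M}\binom Mmz^m(1-z)^{M-m},\qquad\varphi(\zeta)=\frac{1-(1-\zeta)^\gamma}{1-\gamma}.$$
Compute the first $n$ coefficients of $\lambda(\zeta)\equiv p(\varphi(\zeta))=\sum_{k\ge1}\ell_k\zeta^k$.

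- **Step 2.** Grow a tree from the input label. At a node labeled $(j,x,a^j)$, draw $k\ge1$ with probability $2^{-k}$, draw $q\ge0$ with probability $2^{-q-1}$, and draw $a^{-j}$ uniformly. Call the simulator at $(x,a)$ to get $x'$. For $y=(y_1,\dots,y_J)\in(\mathbb C^{\mathcal A})^J$, let
$$H_k(y)=\prod_{l\ne j}\big(|\mathcal A|\Lambda_{a^l}(y_l)\big)\Big[\ell_{k,0}S(y_j)+\sum_{i=1}^d\ell_{k,i}h^j_i(x,a)\Big].$$
Draw $q$ coordinates $i_1,\dots,i_q$ of $y$, independently and uniformly. Give the node the weight
$$2^{k+q+1}(J|\mathcal A|)^q\,\partial_{i_1}\cdots\partial_{i_q}H_k(0)/q!.$$
Each drawn coordinate $(l,b)$ creates a child, labeled $(l,x,b)$ if $l\ne j$ and $(j,x',b)$ if $l=j$.

- **Step 3.** Let $D$ be the sum of the $k$'s over the tree, and let $W$ be the product of the weights. Record $W\zeta_*^D1\{D\le n\}$, abandoning the tree as soon as $D>n$ is certain. Return the real part of the average over $R$ independent trees.

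Every node adds at least one to $D$, so a tree uses at most $n$ calls. The following lemma collects the properties on which our results rest.

**Lemma 2** (Continuation and Unbiasedness). *For any $K$-regular path:*

1. *For each $t$, equation (1) has a holomorphic, locally unique solution $w_t(\lambda)$ on $\|\lambda-\lambda_t\|_1<\delta$, with $w_t(\lambda_t)=v_t$ and $\|w_t(\lambda)-v_t\|\le1/(2K)$. If $\lambda'_t$ is $2K$-Lipschitz, $\lambda_0'=0$ and $\|\lambda'_t-\lambda_t\|_1<\delta$ for all $t$, then $(\lambda'_t,w_t(\lambda'_t))$ is a $2K$-regular path.*
2. *We have $\|\ell_k\|_1\le2K$. On the unit disc there is a holomorphic solution $w(\zeta)=\sum_{k\ge1}c_k\zeta^k$ of (1) at the parameter $\lambda(\zeta)$, with $\|c_k\|\le2K^2$ and $w(\zeta_*)=v_1$.*
3. *A tree with root $(j,x,a^j)$ satisfies $\mathrm E[W1\{D=k\}]=c^j_k(x,a^j)$ and $|W|\le(256KJ^2|\mathcal A|)^D$.*

### 3.1 Cost of Computing an Equilibrium

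By Result 2, an order $n$ proportional to $\ln(2/\varepsilon)$ is enough. By Result 3, the noise at that order is only a power of $1/\varepsilon$.

**Theorem 1** (No Curse of Dimensionality). *Under Assumption 4 there is a constant $C$, depending only on $K$, with the following property. For every $(j,x,a^j)$ and all $\varepsilon,\eta\in(0,1)$, Algorithm 1 with suitable $n$ and $R$ returns $v^{*j}(x,a^j)$ to within $\varepsilon$ with probability at least $1-\eta$. It uses at most*

$$(J|\mathcal A|)^{C\ln(2/\varepsilon)}\,\ln(2/\eta)$$

*simulator calls, and at most $d+1$ times as many arithmetic operations.*

The first factor equals $(2/\varepsilon)^{C\ln(J|\mathcal A|)}$. The theorem places no smoothness, mixing or density condition on the primitives. Runs at different states approximate one and the same exact equilibrium, which is what a likelihood requires.

### 3.2 Choice of the Path

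Two choices of path are natural. The first scales payoffs up from zero. The second starts from a rough guess and can reach equilibria on other branches.

**Proposition 1** (Two Regular Paths). *Use the supremum norm. The constants $K$ and $r_0>0$ below depend only on $J$, $\beta$, $\kappa$ and a bound on $\|\theta^*\|_1$.*

1. *(No First Stage) Suppose that $v^*$ is the endpoint of a continuous family of equilibria at the parameters $(\beta,t\theta^*)$, $0\le t\le1$, along which $\|(I-\nabla_v\Phi)^{-1}\|\le\kappa$. Then Assumption 4 holds.*
2. *(Rough First Stage) Let $v^*$ be an equilibrium at $(\beta,\theta^*)$, and let $L=\nabla_v\Phi$ there. Suppose that a known $\kappa$-Lipschitz curve $z_t\in\mathbb C$ from $0$ to $1$ satisfies $\|(I-z_tL)^{-1}\|\le\kappa$. Suppose also that we can evaluate a real function $\hat v$ with $\|\hat v-v^*\|\le r_0$. Add a multiple of $\hat v$ as a regressor, with coefficient zero at the endpoint. Then Assumption 4 holds for the continuation of $v^*$ to every $\theta$ with $\|\theta-\theta^*\|_1\le r_0$.*

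The curve in Result 2 exists, for some $\kappa$, exactly when $1$ lies in the unbounded component of the resolvent set of $L$. If $\mathcal X$ is finite, or if $L$ is compact, this just says that $I-L$ is invertible. So every regular equilibrium of a finite game, stable or not, lies on a regular path. Assumption 4 puts a numerical bound on the regularity condition used by Dearing and Blevins (2025). The first stage needs only fixed accuracy and need not be consistent.

### 3.3 The Exponent at Stable Equilibria

The constant $C$ in Theorem 1 is very large: our proof gives $C\le\exp(K^{O(1)})$. When the endpoint is stable under damped iteration, the path affects only the constant factor. Damping removes instability caused by large negative eigenvalues, as in the relaxation method of Kasahara and Shimotsu (2012).

**Theorem 2** (Order of the Exponent). *Let $\mathcal X$ be countable and let Assumption 4 hold. Let $L$ be the Jacobian of $\Phi$ at $v^*$. Suppose that for known $\alpha\in(0,1]$ and $\rho\in[1/2,1)$,*

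$$\|((1-\alpha)I+\alpha L)^m\|_\infty\le K\rho^m\qquad\text{for all }m\ge0.$$

*Put $B=2+\|\theta\|_1/(1-\beta)$. Then any entry of $v^*$ can be computed to within $\varepsilon$, with probability at least $2/3$, using*

$$C'\,\varepsilon^{-c\ln(BJ|\mathcal A|)/(1-\rho)}$$

*calls. Here $c$ is an absolute constant, and $C'$ depends only on $K,\rho,B,J$ and $|\mathcal A|$.*

### 3.4 Computing the Maximum Likelihood Estimate

We observe $N$ i.i.d. markets for $T$ periods each. We allow the state $x_t=(o_t,\xi_t)$ to have a part $\xi_t$ that only the players see. It may be a permanent market type, a serially correlated shock, or absent.

**Assumption 5** (Likelihood).

- (a) *The discount factor is known, and $\Theta\subset\mathbb R^d$ is a compact box with nonempty interior.*
- (b) *The equilibrium $v_\theta\in\mathcal B$ is continuous on $\Theta$, and each $v_\theta$ satisfies Assumption 4 with the same $K$.*
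- (c) *The transition factors as $f_o(o'\mid o,a)f_\xi(\xi'\mid\xi)$, and $\xi_1$ can be simulated given $o_1$ from a law that does not depend on $\theta$.*

Up to terms free of $\theta$, a market contributes

$$q(\theta)=\ln\mathrm E_\xi\Big[\prod_{t=1}^T\prod_{j=1}^J\Lambda_{a_t^j}\big(v^j_\theta(o_t,\xi_t)\big)\ \Big|\ o_1\Big]$$

to the log-likelihood conditional on $o_1$. Let $Q_N$ be the sample mean of $q$, and let $Q^*$ be its expectation under the true value $\theta^*$.

**Theorem 3** (Efficient Estimation in Polynomial Time). *Under Assumption 5:*

1. *(Global Maximization) For every sample and every $\varepsilon\in(0,1)$, one can compute $\hat\theta$ such that $Q_N(\hat\theta)\ge\max_\Theta Q_N-\varepsilon$ with probability at least $1-\varepsilon$. The cost is at most $(2N/\varepsilon)^C$, where $C$ depends only on $K,J,|\mathcal A|,T$ and $d$.*
2. *(Efficiency) Let the game, including its state space, vary with $N$ while these five constants stay fixed. Suppose that for a fixed $c>0$, the point $\theta^*$ is at distance at least $c$ from the boundary of $\Theta$ and*
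$$Q^*(\theta^*)-Q^*(\theta)\ge c\|\theta-\theta^*\|^2\quad\text{on }\Theta.\tag{2}$$
*Take $\varepsilon=N^{-2}$, and let $\Omega$ be the information matrix. Then*
$$\hat\theta-\hat\theta_{\rm MLE}=O_p(N^{-1}),\qquad\sqrt N\,\Omega^{1/2}(\hat\theta-\theta^*)\overset d\to\mathrm N(0,I).$$

No relation between $N$ and the number of states is required. The theorem applies even if no state is observed twice.

## 4 Lower Bounds

The $k$-EPL estimator needs regularity only at the true parameter. The first result below shows that no method whose cost is independent of the state space can make do with that. The second shows that the exponent in Theorem 2 has the right order.

**Theorem 4** (Limits of Simulation). *The following hold for finite games with two players, two actions, $\beta=1/2$ and $\|\theta\|_1\le5$.*

1. *(The Path Cannot Be Dropped) For each odd $n$ there is a class of games with $4n$ states and one unknown parameter $\theta_1\in[-1/4,1/4]$. They are observed in a cross-section with uniformly distributed states, and they have the following properties.*
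   - *The equilibrium is unique, $\|(I-\nabla_v\Phi)^{-1}\|_\infty$ is bounded by an absolute constant, and (2) holds with an absolute constant.*
   - *Fix $\vartheta\in(0,1/8]$. Every estimator that uses at most $n^{1/4}$ observations and $n^{1/4}$ calls errs by at least $\vartheta$ with probability at least $1/2-o(1)$, for some game in the class and some $\theta_1=\pm\vartheta$.*
2. *(The Exponent Must Grow) For each $\rho\in[3/4,1)$ there is a class of games that satisfy the hypotheses of Theorem 2 with $\alpha=1$ and $K=O(1/(1-\rho))$. For arbitrarily small $\varepsilon$, computing a given entry of $v^*$ to within $\varepsilon$ with probability $2/3$ requires at least $\varepsilon^{-1/(4(1-\rho))}$ calls in the worst case over this class.*

In Result 1 the MLE is root-$N$ consistent uniformly in $n$, so the obstacle is purely computational. Play at a state is pinned down by payoffs at the states that precede it, which forward simulation cannot find. The zero function is within $O(\vartheta)$ of the equilibrium in these games. Hence the spectral condition in Proposition 1 cannot be dropped either.

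## 5 Application to Entry and Exit with Many Firms

In the supremum norm, the constant $K$ supplied by Lemma 1 grows with $J$. For Example 1 a different norm avoids this. Write $g(s,b)=\sum_{U\subseteq\{1,\dots,J\}}g_U(s)b_U$, where $b_U=\prod_{l\in U}b_l$, and set

$$\|g\|_{\rm W}=\sup_s\sum_U|g_U(s)|,\qquad\|v\|=\max_{j,a}\|v^j(\cdot,a)\|_{\rm W}.$$

We charge one operation for drawing $s'$, drawing a firm, evaluating one $\pi_j(s)$, or reading one coordinate of $b$.

**Theorem 5** (Cost Independent of the Number of Firms). *Consider Example 1 with this norm.*

1. *Under Assumption 4, any entry of $v^*$ can be computed to within $\varepsilon$, with probability at least $1-\eta$, in $(2/\varepsilon)^C\ln(2/\eta)$ operations. The constant $C$ depends only on $K$.*
2. *For every $\beta<1$ and $\bar\theta>0$ there are constants $K$ and $c>0$ with the following property. Whenever $J\ge\bar\theta$, $|\theta_{\rm RS}|\le\bar\theta$, $0\le\theta_{\rm RN}\le\bar\theta$ and $|\theta_{\rm EC}|\le c$, some equilibrium satisfies Assumption 4. The constants do not depend on $J$, on the functions $\pi_j$, or on the process for $s$.*

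Without latent states, the log-likelihood is built from $NJT$ log choice probabilities. The search in Theorem 3 then has cost polynomial in both $N$ and $J$.

Result 2 needs a small entry cost, but it allows competition of any strength, including unstable cases. For instance, take $\pi_j\equiv1$, $\theta_{\rm EC}=0$ and $\theta_{\rm RS}=\theta_{\rm RN}(J-1)/(2J)$. Every firm is then active with probability $1/2$. The best-response map has the eigenvalue $-\theta_{\rm RN}(J-1)/(4J)$, which can be arbitrarily large in magnitude.

## 6 Conclusion

A large state space does not by itself make a dynamic discrete game hard to solve or to estimate, and neither does best-response instability. If the equilibrium stays well conditioned as payoffs are turned on, it can be computed state by state in polynomial time, and so can the MLE. If it is well conditioned only at the end of the path, the curse of dimensionality can return.

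These are complexity results. The constants in Algorithm 1 are far too large for direct use, and we report no numerical experiments. We also take the bound $K$ as given. Certifying it by simulation, and verifying it for many firms with large entry costs, remain open problems.

## A Proofs

### A.1 Proof of Lemma 1

Let $\tau=J^{-1/2}$ and $|\operatorname{Im}y_b|<\tau$ for all $b$. The sum $\sum_be^{y_b}$ has argument in $(-\tau,\tau)$ and real part at least $\cos\tau\sum_b|e^{y_b}|$. Hence $\sum_a|\Lambda_a(y)|\le1/\cos\tau$, and

$$|S(y)|\le\|y\|_\infty+|\ln\cos\tau|+\tau\le\|y\|_\infty+2.$$

Since $(\cos\tau)^{J-1}\ge1-(J-1)\tau^2/2\ge1/2$, the stated bound follows. The functions $\Lambda$ and $S$ are holomorphic on a larger strip and bounded on its bounded subsets. They therefore act holomorphically on bounded functions. Each $F_i$ is built from them by products and bounded linear maps. ∎

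### A.2 Proof of Lemma 2

#### A.2.1 Result 1 (Local Solutions)

On the ball of radius $1/(2K)$ around $v_t$, Cauchy's estimates give $\|\nabla F_i\|\le2K^2$ and $\|\nabla^2F_i\|\le16K^3$. Also $\|\lambda_t\|_1\le K$. Put $r=1/(64K^5)$, so that $\delta=r/(8K^2)$. Let $G=(I-\nabla_v\Phi(\lambda_t,v_t))^{-1}$, and for $\|\lambda-\lambda_t\|_1<\delta$ define

$$\Upsilon(v)=v-G\big(v-\Phi(\lambda,v)\big).$$

Its derivative is

$$\nabla\Upsilon(v)=G\big[(\lambda-\lambda_t)\cdot\nabla F(v)+\lambda_t\cdot(\nabla F(v)-\nabla F(v_t))\big].$$

For $\|v-v_t\|\le r$, this has norm at most $2K^3\delta+16K^5r\le1/2$. Moreover $\|\Upsilon(v_t)-v_t\|\le K^2\delta=r/8$. So (1) has exactly one solution $w_t(\lambda)$ within distance $r$ of $v_t$, and that solution is within $r/4$ of $v_t$. It is holomorphic in $\lambda$, being a uniform limit of the iterates of $\Upsilon$. Since $I-\nabla_v\Phi=G^{-1}(I-\nabla\Upsilon)$, the inverse Jacobian at this solution has norm at most $2K$.

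These local solutions agree with one another. Fix $t$ and let $|s-t|<\delta/K$. The continuous function $s\mapsto\|v_s-v_t\|$ vanishes at $t$ and cannot take a value in $(r/4,r]$. It is therefore at most $r/4$. Thus $w_s(\lambda)$ is within $r/2$ of $v_t$, and

$$w_s(\lambda)=w_t(\lambda)\quad\text{whenever }|s-t|<\delta/K\text{ and both sides are defined.}\tag{3}$$

By (3), $t\mapsto w_t(\lambda'_t)$ is continuous. The ball of radius $1/(2K)$ around $w_t(\lambda'_t)$ lies inside the ball in condition (c). So the new path is $2K$-regular.

#### A.2.2 Result 2 (Continuation to the Disc)

For $t\in[0,1]$, $p(t)$ is the mean of $\lambda_{m/M}$ when $m$ is binomial$(M,t)$. Hence $\|p(t)-\lambda_t\|_1\le K/(2\sqrt M)\le\delta/2$. The derivative is

$$p'(z)=M\sum_{m<M}(\lambda_{(m+1)/M}-\lambda_{m/M})\binom{M-1}mz^m(1-z)^{M-1-m}.$$

Its norm is at most $K(|z|+|1-z|)^{M-1}$, which is at most $eK$ within distance $1/(2M)$ of $[0,1]$. Therefore

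$$\|p(z)-\lambda_t\|_1\le\delta/2+eK/(2M)<\delta\quad\text{if }|z-t|\le1/(2M).\tag{4}$$

For $|\zeta|<1$, the number $(1-\zeta)^\gamma$ has modulus at most $1+\gamma$ and argument at most $\gamma\pi/2$ in absolute value. It is thus within $3\gamma$ of $[0,1]$. It follows that $\varphi(\zeta)$ is within $4\gamma/(1-\gamma)\le1/(2M)$ of $[0,1]$.

Let $t(\zeta)$ be the point of $[0,1]$ nearest to $\varphi(\zeta)$. By (4) we may define $w(\zeta)=w_{t(\zeta)}(\lambda(\zeta))$. Since $t(\zeta)$ is continuous, (3) shows that $w(\zeta)=w_{t(\zeta_0)}(\lambda(\zeta))$ near any $\zeta_0$. So $w$ is holomorphic.

From $\varphi(0)=0$ and $\varphi(\zeta_*)=1$ we get $\lambda(0)=0$, $w(0)=0$ and $w(\zeta_*)=v_1$. Finally, $\|\lambda(\zeta)\|_1\le2K$ by (4), and so $\|w(\zeta)\|\le2K^2$ by (1). Cauchy's estimates give the bounds on $\ell_k$ and $c_k$.

#### A.2.3 Result 3 (Unbiasedness)

On the polydisc $\|y\|_\infty\le1/(8J)$ we have $|e^{y_{l,b}}-1|\le1/(7J)$. There $|\mathcal A||\Lambda_a(y_l)|\le1+1/(3J)$ and $|S(y_j)|\le1$, so $|H_k|\le4K$. Cauchy's estimates give

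$$|\partial_{i_1}\cdots\partial_{i_q}H_k(0)|/q!\le4K(8J)^q.$$

A node's weight is therefore at most $8K\,2^k(16J^2|\mathcal A|)^q$ in modulus. A finite tree has at most $D$ nodes, and its $q$'s sum to less than $D$. This gives the bound on $W$.

Given a node's draws $a^{-j}$ and $x'$, let $y(\zeta)$ have blocks $w^l(\zeta)(x)$ for $l\ne j$ and $w^j(\zeta)(x')$ for $l=j$. Write $y_{i,m}$ for the coefficient of $\zeta^m$ in coordinate $i$. This is the entry of $c_m$ at the label of the corresponding child. For small $\zeta$, equation (1) reads $w^j(\zeta)(x,a^j)=\sum_k\zeta^k\,\mathrm E\,H_k(y(\zeta))$. Since $y(0)=0$, comparing coefficients gives the finite sum

$$c^j_m(x,a^j)=\mathrm E\sum_{k\ge1}\sum_{q\ge0}\sum_{i_1,\dots,i_q}\frac{\partial_{i_1}\cdots\partial_{i_q}H_k(0)}{q!}\sum_{\substack{m_1+\dots+m_q=m-k\\m_1,\dots,m_q\ge1}}\ \prod_{u=1}^qy_{i_u,m_u}.$$

The factor $2^{k+q+1}(J|\mathcal A|)^q$ in the weight is the reciprocal of the probability of drawing $(k,q,i_1,\dots,i_q)$. The subtrees are conditionally independent. So $\mathrm E[W1\{D=m\}]$ satisfies the same recursion, and the claim follows by induction on $m$. ∎

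### A.3 Proof of Theorem 1

Let $\sigma=1-\zeta_*$, which depends only on $K$. Take $n=\lceil\sigma^{-1}\ln(4K^2/(\sigma\varepsilon))\rceil$. By Lemma 2, each recorded value has as its mean the relevant entry of $\sum_{k\le n}c_k\zeta_*^k$. This differs from the entry of $v^*$ by at most $2K^2e^{-\sigma n}/\sigma\le\varepsilon/2$.

Each recorded value is bounded by $\bar W=(256KJ^2|\mathcal A|)^n$. Take $R=\lceil8\bar W^2\varepsilon^{-2}\ln(2/\eta)\rceil$. By Hoeffding's inequality, the real part of the average is within $\varepsilon/2$ of its mean with probability at least $1-\eta$. The number of calls is at most $nR$, which has the stated form.

A node's derivative can be computed with power series in at most $n$ variables, truncated at degree $n$. This takes $O(d)+e^{O(n)}(J|\mathcal A|)^{O(1)}$ operations. Step 1 takes $(d+1)(nM)^{O(1)}$ operations. Enlarging $C$ covers both. ∎

### A.4 Proof of Proposition 1

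#### A.4.1 Result 1 (No First Stage)

At $\theta=0$ the only equilibrium is $v=0$. There the Jacobian is the discount factor times an averaging operator, so $\|(I-\nabla_v\Phi)^{-1}\|\le1/(1-\beta)$. First raise the discount factor from $0$ to $\beta$ with $\theta=0$, and then follow the given family. Lemma 1 and the bound $\|v_t\|\le\|\theta^*\|_1/(1-\beta)$ give condition (c).

#### A.4.2 Result 2 (Rough First Stage)

Let $B\ge1+\|v^*\|$ be a known bound, and let $r_0\le1$. For the analysis, add the two regressors $v^*/B$ and $(\hat v-v^*)/r_0$. They depend on actions only through the player's own action, so their maps $F_i$ are constant in $v$.

Write parameters as $(\beta,\theta,\mu,\mu')$, where $\mu$ and $\mu'$ are the new coefficients. Consider a path with two legs:

- On the first leg the parameter is $(0,0,tB,0)$, the solution is $tv^*$, and the Jacobian is zero.
- On the second leg the parameter is $(z_t\beta,z_t\theta^*,(1-z_t)B,0)$, the solution is $v^*$, and the Jacobian is $z_tL$.

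By Lemma 1 this path is $K_0$-regular, with $K_0$ independent of $r_0$.

Now replace $\theta^*$ by $\theta$, and set $\mu'=\mu r_0/B$ throughout. This changes the parameter curve and its Lipschitz constant by $O(\kappa r_0)$. For small $r_0$, Lemma 2 (Result 1) gives a $2K_0$-regular path that ends at the continuation of $v^*$. Along it, the two added regressors enter only through $\mu\hat v/B$. It is therefore also a regular path for the game with the single added regressor $\hat v/B$, and its parameter curve is known. ∎

### A.5 Proof of Theorem 2

First suppose that we can evaluate a real function $\hat v$ with $\|\hat v-v^*\|_\infty\le r_0$. Define

$$\Psi(e)=(1-\alpha)e+\alpha\big(\Phi(\lambda,\hat v+e)-\hat v\big),\qquad e^*=v^*-\hat v.$$

Then $\Psi(e^*)=e^*$ and $\nabla\Psi(e^*)=(1-\alpha)I+\alpha L$.

Consider the equation $e=\zeta\Psi(e)$ for $|\zeta|<\rho^{-1/2}$. At $e^*$ its residual has norm at most $3r_0$. Its Jacobian there has an inverse that is holomorphic in $\zeta$ and bounded by $K/(1-\sqrt\rho)$. By Lemma 1, the contraction argument of A.2.1 applies once $r_0$ is small in terms of $K,\rho,B$ and $J$. It gives a holomorphic solution with $\|e(\zeta)\|_\infty\le1$, $e(0)=0$ and $e(1)=e^*$. The $m$th coefficient is at most $\rho^{m/2}$. So truncation at order

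$$n=\frac{2\ln(1/\varepsilon)}{\ln(1/\rho)}+O_\rho(1)$$

has error at most $\varepsilon/2$ at $\zeta=1$.

Simulate this series as in Algorithm 1, with three changes. Set $k=1$ at every node and omit the factor $2^k$. Draw $a^l$ from $\Lambda(\hat v^l(x))$. Use the function

$$H(y_0,y)=(1-\alpha)y_0+\alpha\Big[\prod_{l\ne j}\frac{\Lambda_{a^l}(\hat v^l(x)+y_l)}{\Lambda_{a^l}(\hat v^l(x))}\Big(h^j(x,a)'\theta+\beta S(\hat v^j(x')+y_j)\Big)-\hat v^j(x,a^j)\Big],$$

which has $J|\mathcal A|+1$ coordinates. The extra coordinate $y_0$ creates a child with its parent's label.

On the polydisc of radius $1/(8J)$ we have $|H|\le6B$. The proof in A.2.3 then gives unbiasedness and $|W|\le(384BJ^2|\mathcal A|)^D$. So $R=O(\varepsilon^{-2}(384BJ^2|\mathcal A|)^{2n})$ trees give error at most $\varepsilon$ with probability $5/6$.

It remains to supply $\hat v$. At most $m_0=2J|\mathcal A|nR$ of its entries are requested. When an entry is first requested, compute it by Theorem 1, with accuracy $r_0$ and failure probability $1/(6m_0)$, and store it. This multiplies the cost by a constant times $\ln m_0$.

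For the analysis, generate all entries independently in advance, which is possible because $\mathcal X$ is countable. Replace each inaccurate entry by the corresponding entry of $v^*$. Conditional on this corrected function, the argument above applies. The actual and corrected runs coincide unless an inaccurate entry is requested, which has probability at most $1/6$. Since $\ln(1/\rho)\ge1-\rho$, the cost bound follows. ∎

### A.6 Proof of Theorem 3

By (1), $\|v_\theta\|\le K^2$. By continuity and Lemma 2 (Result 1), $v_\theta$ agrees near each point of $\Theta$ with a bounded holomorphic function on a ball of radius $\delta$. Its derivatives up to order three are therefore bounded in terms of $K$. Every choice probability is at least $e^{-2K^2}/|\mathcal A|$. So $q$ and its first three derivatives are bounded in terms of $K,J,|\mathcal A|,T$ and $d$.

#### A.6.1 Result 1 (Global Maximization)

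The box $\Theta$ lies in the $\ell^1$ ball of radius $K$. So there is a grid of $O(\varepsilon^{-d})$ points on which the maximum of $Q_N$ is within $\varepsilon/2$ of its maximum over $\Theta$.

For each grid point and each market, average the product of choice probabilities over $O(\varepsilon^{-2}\ln(2N/\varepsilon))$ simulated paths of $\xi$. Compute the required values by Theorem 1, with accuracy a small multiple of $\varepsilon$ and total failure probability $\varepsilon/2$. The products are bounded away from zero. Hoeffding's inequality and a union bound then show that, with probability at least $1-\varepsilon$, every $q(\theta)$ is obtained to within $\varepsilon/4$. Return the best grid point.

#### A.6.2 Result 2 (Efficiency)

The bounds above are uniform over games. Hoeffding's inequality on finite nets gives

$$\sup_\Theta|Q_N-Q^*|=o_p(1),\qquad\sup_\Theta\|\nabla^2Q_N-\nabla^2Q^*\|=o_p(1).$$

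By (2), both $\hat\theta$ and $\hat\theta_{\rm MLE}$ are consistent, and $\Omega=-\nabla^2Q^*(\theta^*)\succeq2cI$. With probability approaching one, $-\nabla^2Q_N\succeq cI$ on a fixed ball around $\theta^*$ that contains both estimators. On that event, and when the computation succeeds,

$$\tfrac c2\|\hat\theta-\hat\theta_{\rm MLE}\|^2\le Q_N(\hat\theta_{\rm MLE})-Q_N(\hat\theta)\le N^{-2}.$$

Expanding the first-order condition gives $\sqrt N(\hat\theta_{\rm MLE}-\theta^*)=\Omega^{-1}\sqrt N\,\nabla Q_N(\theta^*)+o_p(1)$. The scores are bounded, with mean zero and variance $\Omega$. The Lindeberg–Feller theorem completes the proof. ∎

### A.7 Proof of Theorem 4

Both results use one construction. Let $Y=Y_1\sqcup Y_2$ be finite, and let $g:Y\to[-1,1]$. From each $y\in Y_j$, a pair $(\sigma,y')\in\{\pm1\}\times Y_{3-j}$ is drawn according to a given law. Actions are $\pm1$, and the state is $(y,b)$ with $b=\pm1$.

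At $y\in Y_j$, player $j$ is the *mover*. If she plays $a$, she receives $\theta_1g(y)a$, her rival receives $\theta_2ba$, and the next state is $(y',\sigma a)$. The rival's action affects neither these payoffs nor the transition.

The map $\Phi$ takes values in the subspace $E$ on which the mover's values have the form $U(y)+a\,u(y)$ and the rival's have the form $V(y)+b\,\nu(y)$. On $E$ it acts by

$$u\leftarrow\theta_1g+\tfrac12\mathrm E[\sigma\nu(y')],\qquad\nu\leftarrow\theta_2\tanh u,$$

$$U\leftarrow\tfrac12\mathrm E\,V(y'),\qquad V\leftarrow\tfrac12\mathrm E[U(y')+\ln\cosh u(y')].\tag{5}$$

The $(u,\nu)$ block does not involve $(U,V)$, and the $(U,V)$ block is a contraction. So equilibria correspond one-to-one to solutions of

$$u(y)=\theta_1g(y)+\tfrac12\theta_2\,\mathrm E[\sigma\tanh u(y')\mid y].\tag{6}$$

Let $A$ be the Jacobian of the right side of (6), and let $L=\nabla_v\Phi$. At an equilibrium, $\|L\|$ is bounded by an absolute constant, and $(I-L)^{-1}=I+(I-L|_E)^{-1}L$. Solving the linearization of (5) block by block gives

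$$\|(I-L)^{-1}\|_\infty=O\big(1+\|(I-A)^{-1}\|_\infty\big).\tag{7}$$

#### A.7.1 Result 1 (The Path Cannot Be Dropped)

Let $|Y_1|=|Y_2|=n$ and $\theta_2=4$. Let $y'=\pi(y)$, where $\pi$ is a single cycle that alternates between $Y_1$ and $Y_2$. Set $\sigma=1$ on $Y_1$ and $\sigma=-1$ on $Y_2$, and let $g$ take the values $\pm1$. The class consists of all such pairs $(\pi,g)$.

*Uniqueness.* Composing (6) around the cycle makes $u(y)$ a fixed point of a bounded continuous map. That map is decreasing because $n$ is odd, so its fixed point is unique.

*Conditioning.* Rewrite (6) as

$$u(\pi y)=\operatorname{artanh}\big(\sigma(y)(u(y)-\theta_1g(y))/2\big).\tag{8}$$

For $|\theta_1|\le1/4$, the right side maps $[-1/2,1/2]$ into itself with Lipschitz constant $32/55<0.6$. The equilibrium is therefore the fixed point of this contraction. It is continuous in $\theta_1$, and it satisfies $|\tanh u|\le3/8$ and $\|u\|_\infty\le1.5|\theta_1|$. Thus $A$ is a weighted permutation whose weights exceed $3/2$ in modulus. It follows that $\|(I-A)^{-1}\|\le2$, and (7) applies.

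*Identification.* Let $\Delta u$ be the difference between the solutions at $\theta_1$ and $\theta_1'$. By (6), $|\theta_1-\theta_1'|\le|\Delta u(y)|+2|\Delta u(\pi y)|$ for every $y$. So the mean of $(\Delta u)^2$ is at least $(\theta_1-\theta'_1)^2/9$. The Kullback–Leibler divergence between the mover's two choice distributions is at least $(\Delta u)^2/(2\cosh^2(1/2))$. This proves (2).

The first paragraph of A.2.1 uses regularity only at a single point. Hence the argument in A.6.2 shows that the MLE is root-$N$ consistent at $\theta_1=\pm\vartheta$, uniformly over the class.

*Hardness.* Assign the labels to positions on the cycle uniformly at random within $Y_1$ and within $Y_2$. Attach independent uniform signs $g$ to the positions. Suppose there are $N\le n^{1/4}$ observations and $q\le n^{1/4}$ calls. Put $k=\lceil n^{1/4}\rceil$, and let $Z$ be the set of positions that lie between $1$ and $k$ steps before a sampled position.

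Call a position a *start* if it is sampled, or if its label is submitted to the simulator before being seen. Every call is made at most $q$ steps after a start. A call in $Z$ therefore requires a start that lies between $1$ and $q+k$ steps before a sampled position. Sampled positions are independent and uniform. An unseen label is uniform over at least $n-N-2q$ positions. So the probability of a call in $Z$ is at most

$$\frac{(N+q)\,N\,(q+k)}{n-N-2q}=O(n^{-1/4}).$$

Let $g'=-g$ on $Z$ and $g'=g$ elsewhere. Given the sampled positions, $g'$ has the same law as $g$. Couple the experiment with $(\vartheta,g)$ to the experiment with $(-\vartheta,g')$. The products $\theta_1g$ agree on $Z$. By (8), the two values of $u$ at each sampled position differ by at most $0.6^k$. The observed actions can thus be made equal with probability at least $1-0.6^kN$. The simulator's answers agree unless a call falls in $Z$.

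The two experiments therefore have total variation distance $o(1)$. Averaged over $\pi$, $g$ and the sign of $\theta_1$, the error is at least $\vartheta$ with probability at least $1/2-o(1)$. Some member of the class attains this bound.

#### A.7.2 Result 2 (The Exponent Must Grow)

We embed the broadcast process of Evans et al. (2000). Let $n$ be odd, and let $Y$ have levels $0,\dots,n$, with the mover alternating between levels. Each level has $2m$ labels. Half of them carry a hidden sign $\tau=1$ and half carry $\tau=-1$. Set $g=\tau$ on level $n$ and $g=0$ elsewhere, and take $\theta=(1,4\rho^2)$.

From $y$ on level $k<n$, draw a uniform sign $\sigma$ and an independent sign $\chi$ with mean $1/2$. Then choose $y'$ uniformly among the labels on level $k+1$ with sign $\tau(y)\sigma\chi$. From level $n$, draw $\sigma$ and a label on level $0$ uniformly and independently.

*Hypotheses of Theorem 2.* We have $\mathrm E[\sigma\mid y,y']=\tau(y)\tau(y')/2$ below level $n$, and $\mathrm E[\sigma\mid y,y']=0$ on level $n$. So (6) is a contraction with modulus at most $\rho^2$ at every $t\theta$, $0\le t\le1$. By (7), the path of A.4.1 is $O(1/(1-\rho))$-regular. In the linearization of (5), the square of the $(u,\nu)$ block has norm at most $\rho^2$, and the $(U,V)$ block has norm $1/2$. Since $\rho\ge3/4$, it follows that $\|L^i\|=O(\rho^i)$.

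*The equilibrium.* On level $k$ the solution is $u(y)=\tau(y)u_k$, where $u_n=1$ and $u_k=\rho^2\tanh u_{k+1}$. The inequality $\tanh^2z\ge z^2/(1+z^2)$ gives $u_k^{-2}\le\rho^{-4}(1+u_{k+1}^{-2})$. Hence $u_0\ge\rho^{2n}/\sqrt{n+1}$. The term $U(y)$ depends only on the level. So computing the mover's value at a label $y_0$ on level $0$ to within

$$\varepsilon_n=\rho^{2n}/(2\sqrt{n+1})$$

reveals $\tau(y_0)$.

*Hardness.* Assign the signs at random, and allow $q$ calls. Up to total variation distance $O(q^2/m)$, every call returns a new label, and any unseen label that is submitted has an independent uniform sign. The algorithm then explores a forest. It observes $\sigma$ on each edge, and it observes $\tau$ only on level $n$. Other trees, and transitions out of level $n$, carry no information about $\tau(y_0)$.

The probabilities of the algorithm's adaptive choices cancel from the likelihood ratio. The log-likelihood ratio $\Xi$ for the sign at a node is therefore the sum, over its children, of

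$$2\sigma\operatorname{artanh}\big(\tfrac12\tanh(\Xi_{\rm child}/2)\big).$$

Each term has modulus at most $\min\{\ln3,|\Xi_{\rm child}|/2\}$. At the root this gives $|\Xi|\le q\,2^{1-n}\ln3$. The probability of guessing $\tau(y_0)$ is at most $1/2+|\Xi|/4$, which is below $0.64$ if $q\le2^n/4$. Letting $m\to\infty$, we conclude that more than $2^n/4$ calls are needed.

Finally, $\ln(1/\rho)\le\frac43(1-\rho)$ and $\frac38\ln2>\frac14$. So $2^n/4\ge\varepsilon_n^{-1/(4(1-\rho))}$ for large $n$. ∎

### A.8 Proof of Theorem 5

The norm $\|\cdot\|_{\rm W}$ is submultiplicative and dominates the supremum norm. Let $m_l=\tanh\big((v^l(\cdot,1)-v^l(\cdot,-1))/2\big)$ be firm $l$'s mean action. Then

$$F_1^j=1\{a=1\}\pi_j,\qquad F_2^j=-\frac{1\{a=1\}}J\sum_{l\ne j}\frac{1+m_l}2,\qquad F_3^j=-1\{a=1\}\frac{1-b_j}2.$$

To obtain $F_0^j$, expand $S(v^j(s',b'))$ in the monomials $b'_U$. Replace $b'_j$ by $a$ and every other $b_l'$ by $m_l(s,b)$, and take the expectation over $s'$.

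#### A.8.1 Result 1 (Cost)

Use $\lambda(\zeta)$ and $w(\zeta)$ from Lemma 2. A node now has a label $(j,s,a)$ and returns a random term $W\zeta^Db_U$.

Both $S$ and $m_l$ are functions $\psi$ of one firm's two values. They vanish at $0$ and are bounded by $1$ on the polydisc of radius $1/4$. To simulate $\psi(w^l(s,\cdot))$, draw $q\ge1$ with probability $2^{-q}$, and draw $a_1,\dots,a_q$ uniformly. Multiply the terms returned by $q$ new nodes $(l,s,a_1),\dots,(l,s,a_q)$, and multiply the product by $4^q\partial_{a_1}\cdots\partial_{a_q}\psi(0)/q!$. This last factor has modulus at most $16^q$.

A node $(j,s,a)$ draws $k\ge1$ with probability $2^{-k}$, and it draws $i\in\{0,1,2,3\}$ uniformly. It returns $4\cdot2^k\ell_{k,i}\zeta^k$ times the following.

- If $i=1$, it uses $1\{a=1\}\pi_j(s)$.
- If $i=2$, it draws $l$ uniformly and uses $-1\{a=1,l\ne j\}$ times either $1$ or a simulated $m_l$, with equal probabilities.
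- If $i=3$, it uses $1\{a=1\}$ times either $-1$ or $b_j$, with equal probabilities.
- If $i=0$, it draws $s'$ and simulates $S(w^j(s',\cdot))$. In the resulting monomial it replaces $b'_j$ by $a$ and every other $b'_l$ by an independently simulated $m_l(s,\cdot)$.

These steps reproduce (1) in expectation. As in A.2.3, induction on $k$ gives $\mathrm E[Wb_U1\{D=k\}]=c_k^j(s,b,a)$.

There are at most $D$ nodes. Each contributes a factor of modulus at most $8K\,2^k$, and its creation contributes at most $16$. So $|W|\le(256K)^D$, and every monomial has at most $D$ variables. Neither bound involves $J$. Truncating and averaging as in A.3 proves the result.

#### A.8.2 Result 2 (A Regular Path)

First take $\theta_{\rm EC}=0$. Raise the discount factor from $0$ to $\beta$ with $\theta=0$, and then scale $(\theta_{\rm RS},\theta_{\rm RN})$ up from zero.

*The path.* We seek values that do not depend on $b$. The differences $u_j(s)=v^j(s,1)-v^j(s,-1)$ must solve

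$$u_j+\frac{\theta_{\rm RN}}J\sum_{l\ne j}P_l=\theta_{\rm RS}\pi_j(s),\qquad P_l=\frac1{1+e^{-u_l}}.$$

Put $\omega_l=\theta_{\rm RN}P_l(1-P_l)/J\in[0,1/4]$ and $E=I-\operatorname{diag}(\omega)$. The Jacobian of the left side is $\Gamma=E+\mathbf 1\omega'$. By the Sherman–Morrison formula,

$$\Gamma^{-1}=E^{-1}-\frac{E^{-1}\mathbf 1\,\omega'E^{-1}}{1+\omega'E^{-1}\mathbf 1},\qquad\|\Gamma^{-1}\|_\infty\le4.$$

This bound holds at every $u$. The implicit function theorem therefore continues the solution $u=0$ along the whole segment. The solution is measurable in $s$, and it is Lipschitz along the segment uniformly in $s$. The levels $v^j(s,-1)$ then solve a linear contraction with modulus at most $\beta$. We obtain a continuous path with $\|v_t\|\le B=2\bar\theta/(1-\beta)$.

*Condition (c).* Since $|\tanh z|\le1$ for $|\operatorname{Im}z|\le\pi/4$, the $k$th Taylor coefficient of $\tanh$ at a real point is at most $2^k$. Let $\|v-v_t\|<r<1/2$. Expanding in the Banach algebra gives

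$$\|m_l\|_{\rm W}\le\tanh B+\frac{2r}{1-2r},$$

which is at most $1$ for some $r$ depending only on $B$. The same expansion for $\ln\cosh$ bounds $\|S(v^j)\|_{\rm W}$ in terms of $B$. Both maps are holomorphic in $v$. Substituting elements of norm at most one into monomials, and averaging over $s'$, cannot increase the norm. So (c) holds uniformly in $J$.

*Condition (b).* For a perturbation $e$, write $\Delta e^l=e^l(\cdot,1)-e^l(\cdot,-1)$. The Jacobian at $v_t$ is $L_0+L_1$, where

$$(L_0e)^j(s,b,a)=-1\{a=1\}\sum_{l\ne j}\omega_l(s)\,\Delta e^l(s,b),$$

$$(L_1e)^j(s,b,a)=\beta\,\mathrm E\Big[e^j(x',-1)+P_j(s')\Delta e^j(x')\ \Big|\ s,\ a^j=a\Big].$$

The operator $L_1$ has norm at most $\beta$, and its output does not depend on $b$. If $e$ does not depend on $b$, then $L_1e$ does not depend on $a$.

To solve $(I-L_0-L_1)e=g$, split $e=e_0+e_+$ and $g=g_0+g_+$, where the subscript $0$ denotes the coefficient of the empty monomial. The remaining terms satisfy

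$$e_+(\cdot,-1)=g_+(\cdot,-1),\qquad\Delta e_+=\Gamma^{-1}\Delta g_+.$$

With $\tilde g=g_0+L_1e_+$, we next get $\Delta e_0=\Gamma^{-1}\Delta\tilde g$. Finally, $e_0(\cdot,-1)$ solves a contraction with modulus at most $\beta$. The solution is unique and satisfies $\|e\|=O(\|g\|/(1-\beta))$.

The path is thus $K_0$-regular, where $K_0$ depends only on $\beta$ and $\bar\theta$. Now add $t\theta_{\rm EC}$ to the last coordinate of $\lambda_t$. If $|\theta_{\rm EC}|<1/(512K_0^7)$, Lemma 2 (Result 1) gives a $2K_0$-regular path. Its endpoint is real, because the iteration in A.2.1 preserves real functions. It is therefore an equilibrium. ∎
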